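\documentclass[aps,pra,twocolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Self-testing of Genuine Entangled States using Two Binary Measurements:\\ All Hardy States and Almost All Real States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tripartite Hardy correlations with nonmaximal violation are known to self-test their states on a numerically identified part of a three-parameter family. We prove analytically that the entire family is self-testing, for any number of parties. We then go beyond Hardy states without adding a setting or an outcome. A genuinely entangled pure tripartite state can be self-tested with two binary measurements per party if and only if it is locally equivalent to a three-qubit state with real amplitudes. For $N$ parties, real amplitudes remain necessary, and they suffice for every genuinely entangled $N$-qubit state with finitely many closest real product states. Thus almost every real $N$-qubit state is self-testable in the smallest possible Bell scenario. As an application, $N$-party Hardy correlations certify $\log_2(2^N-1)$ bits of global randomness. Releasing one Hardy constraint raises this to the maximum of $N$ bits, with correlations that are still genuinely nonlocal.
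\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An experimenter who distrusts both the source and the detectors has only the recorded statistics to go on. For some nonlocal correlations this is enough: they determine the state and the measurements up to local isometries. This phenomenon is called self-testing \cite{Mayers2004,Supic2020}. Nonlocality needs a choice between settings, so the smallest $N$-party scenario in which to look for it has two binary measurements per party. We call it the $N$-2-2 scenario.

Hardy's argument \cite{Hardy1993} is a natural source of self-tests in this scenario. Its maximal violation is self-testing for two parties \cite{Rabelo2012}, and so is that of the multipartite version of Rahaman, Wie\'sniak and \.Zukowski \cite{Rahaman2014} for three \cite{Adhikary2024}. Rai \textit{et al.}\ \cite{Rai2022} treated nonmaximal bipartite violations by means of a concave cover. Adhikary, Sasmal and Roy \cite{ASR2025} carried that method to three parties and used it to certify $\log_27$ bits of randomness. Their self-test applies to a subregion of the three-parameter Hardy family, which is located by computing a Hessian and a convex hull on a grid.

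Much more is known when settings are unrestricted. Up to complex conjugation, all pure entangled states of qubits can be self-tested \cite{Balanzo2026}. The same has now been shown in every finite dimension \cite{HanBu2026}, and there is a scalable protocol for generic qubit states \cite{Liu2026}. These constructions certify tomographically complete measurements, which two binary settings cannot supply. In the $N$-2-2 scenario itself, Barizien and Bancal \cite{Barizien2025} have found all self-tests for $N=2$. For $N\geq3$, the results known to us concern special families, such as graph, GHZ-type and Dicke states \cite{Supic2018,Baccari2020,HanBuWang2026}, and the Hardy states above.

In this work, we ask which states two binary measurements can certify. First, we show that every Hardy state of any number of parties is self-tested by its Hardy correlations. Second, we answer the question completely for genuinely entangled states of three parties: the self-testable ones are exactly the real three-qubit states. Third, we show that almost every real $N$-qubit state is self-testable. Up to local rotations these states depend on $2^N-N-1$ parameters, against $N$ for Hardy states. All proofs are analytic, and the untrusted devices may have any dimension.

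Several ingredients are borrowed. Our two-party lemma is the sufficiency part of the theorem of Ref.~\cite{Barizien2025}, for which we give a short proof. Self-testing by projecting onto pairs goes back to Refs.~\cite{Wu2014,Supic2018}. Choosing Hardy-type measurements around the closest product state is an idea used by Yu \textit{et al.}\ \cite{Yu2012} to prove Gisin's theorem. The new steps are a lemma that adds a party when only \textit{one} outcome of each of its settings leads to a smaller self-test, and a choice of measurements that allows this lemma to be iterated.

Sec.~\ref{setup} fixes the scenario, and Sec.~\ref{states} describes the candidate states. Sec.~\ref{hardy} treats the Hardy family, and Sec.~\ref{general} treats general real states. Sec.~\ref{random} derives the certified randomness, and Sec.~\ref{outlook} lists what remains open.

\section{Multipartite Hardy-type nonlocality}\label{setup}

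Each of $N$ separated parties receives a setting $x\in\{0,1\}$ and returns an outcome $\pm$. The table of joint probabilities is the behaviour. The Hardy relation of Ref.~\cite{Rahaman2014} consists of the constraints
\begin{align}
p_{j,j+1}(+,+|1,0)&=0\quad(j=1,\dots,N),\label{pair}\\
p(-,\dots,-|1,\dots,1)&=0,\label{last}
\end{align}
where $N+1\equiv1$, together with $p_H=p(+,\dots,+|0,\dots,0)>0$.

Write $\ket\theta=\cos\theta\ket0+\sin\theta\ket1$. A \textit{strategy} consists of a nonzero real $N$-qubit vector $\psi$ and two angles $\theta_j,\theta_j'$ for each party, with $\theta'_j-\theta_j\notin\frac\pi2\mathbb Z$. The observable $\sigma^{(j)}_0$ has eigenvectors $\ket{\theta_j}$ and $\ket{\theta_j+\frac\pi2}$ for the outcomes $+$ and $-$, and $\sigma^{(j)}_1$ is defined likewise from $\theta'_j$. Then $\{\sigma_0^{(j)},\sigma_1^{(j)}\}=2\kappa_j$ with $|\kappa_j|<1$.

An \textit{event} $f$ on a set of parties is a choice of setting and outcome for each of them. We identify it with the product of the corresponding eigenvectors, and say that it \textit{steers} the other parties to $\ip f\psi$. Vectors need not be normalised.

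A \textit{realisation} of the strategy consists of observables $A^{(j)}_x$ with $(A^{(j)}_x)^2=1$ on arbitrary Hilbert spaces $\HH_j$, and a vector $\Psi\in\HH_1\otimes\dots\otimes\HH_N\otimes\HH_E$, such that
\begin{equation}
\|\Pi_f\Psi\|=\|\ip f\psi\|\quad\text{for every event }f.
\end{equation}
Here $\Pi_f$ is the physical projector for $f$, and $E$ is a purifying system.

The operator $K_j=\frac12\{A_0^{(j)},A_1^{(j)}\}$ commutes with both observables of party $j$. We call $\GG_j=\ker(K_j-\kappa_j)$ the \textit{qubit sector} of that party. On it, $A_0^{(j)}$ and $(A_1^{(j)}-\kappa_jA_0^{(j)})/\sqrt{1-\kappa_j^2}$ are anticommuting involutions, so
\begin{equation}\label{sector}
\GG_j\cong\mathbb C^2\otimes\mathcal J_j,\qquad A_x^{(j)}\big|_{\GG_j}=\sigma_x^{(j)}\otimes1 .
\end{equation}
This identification depends on the observables alone. It therefore serves for every conditional state at once.

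We call a strategy \textit{rigid} if, in every realisation, $\Psi$ lies in all the qubit sectors and has the form $\psi\otimes\xi$. Rigidity implies that the behaviour self-tests the state and the measurements: extend Eq.~(\ref{sector}) to an isometry on $\HH_j$. Nonprojective measurements are covered by local Naimark dilation. When the one-qubit marginals of $\psi$ have full rank, rigidity implies that the dilated projectors preserve the local supports of $\Psi$, so they act there as the original effects.

We shall repeatedly use one observation. Let $L:\mathbb C^2\to\HH_j\otimes\mathcal R$ be linear, with $\mathcal R$ any Hilbert space. Then
\begin{equation}\label{schur}
A_x^{(j)}L=L\sigma_x^{(j)}\ \ (x=0,1)\ \Longrightarrow\ Lg=g\otimes\xi
\end{equation}
for a fixed vector $\xi$. Indeed, $(K_j-\kappa_j)L=0$, so $L$ maps into the qubit sector, and Schur's lemma applies.

\section{Characterisation of the candidate states}\label{states}

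Let $u_j$ and $v_j$ be the eigenvectors of party $j$ for the outcome $-$ in the settings $0$ and $1$. For any two incompatible projective qubit measurements, they can be taken real with $c_j=\ip{u_j}{v_j}\in(0,1)$. Put $u=\bigotimes_ju_j$, $v=\bigotimes_jv_j$ and $C=\prod_jc_j$.

Expand a state in the product basis built from the $u_j$ and $v_j$. The outcome $+$ annihilates $u_j$ in setting $0$ and $v_j$ in setting $1$. Hence Eq.~(\ref{pair}) says that no term has $u_j$ followed by $v_{j+1}$. Around a cycle, only the terms $u$ and $v$ survive. We consider
\begin{equation}\label{family}
\psi_\mu=u-\mu C\,v,\qquad\mu\geq1 .
\end{equation}
These states are genuinely entangled, that is, entangled across every bipartition. Eq.~(\ref{last}) selects $\mu=1$, the Hardy state, for which
\begin{equation}
p_H=\frac{C^2\prod_j(1-c_j^2)}{1-C^2}>0 .
\end{equation}
For $N=3$ this is the family of Ref.~\cite{ASR2025}, whose parameters are $r=1-C^2$, $s=(1-c_1^2)/r$ and $t=(1-c_2^2)/r$.

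Hardy states are real. The standard reduction to qubits \cite{Masanes2005} shows that no test in this scenario can go beyond real states.

\begin{prop}\label{necessary}
Let $\psi$ be a genuinely entangled pure state of finite local dimensions that is self-tested in the $N$-2-2 scenario. Then $\psi$ is equivalent under local isometries to a real $N$-qubit state.
\end{prop}

\begin{proof}
By Naimark dilation and Jordan's lemma, the behaviour is a finite mixture of behaviours of $N$-qubit states $\rho$ with real observables. Replacing $\rho$ by its real part changes no probability. So the behaviour is a mixture, with weights $p_i>0$, of behaviours of real pure states $\psi_i$. It is realised by $\sum_i\sqrt{p_i}\,\psi_i\otimes\ket i^{\otimes N}\otimes\ket i_E$.

Apply the self-testing isometries and project $E$ on $\ket i$. This shows that $\psi_i$ is locally isometric to $\psi\otimes\xi_i$ for some $\xi_i$. The local ranks of $\psi_i$ are at most two and those of $\psi$ are at least two. Hence $\xi_i$ is a product vector, and $\psi$ is equivalent to $\psi_i$.
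\end{proof}

\section{Self-testing with arbitrary violation of the Hardy relation}\label{hardy}

Our first result removes every restriction on the Hardy parameters.

\begin{prop}\label{prophardy}
Let $N\geq2$ and $c_1,\dots,c_N\in(0,1)$. The strategy with state $\psi_\mu$ is rigid whenever
\begin{equation}\label{range}
1\leq\mu\leq c_j^{-2}\quad\text{and}\quad\mu C^2<c_j^2\quad\text{for all }j.
\end{equation}
These conditions always hold for $\mu=1$. Thus every Hardy state, together with its measurements, is self-tested by its behaviour.
\end{prop}

The idea is to test each party against all the others taken together. This reduces the problem to two parties, Alice and Bob.

For a real unit vector $g$ of Bob, write $2\ket g\bra g-1=\alpha\sigma_0+\beta\sigma_1$ and set $w(g)=\alpha\beta$. Extend $w$ to nonzero vectors by normalising. If Bob's angles are $\theta$ and $\theta'$, then
\begin{equation}\label{w}
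w(\ket\gamma)=\frac{\sin2(\theta'-\gamma)\,\sin2(\gamma-\theta)}{\sin^22(\theta'-\theta)} .
\end{equation}
So $w$ vanishes exactly at Bob's four eigenvectors, changes sign at each, and takes equal values on orthogonal vectors. Let $e_{a|x}$ be Alice's eigenvectors, $g_{a|x}=\ip{e_{a|x}}\psi$ and $w_{a|x}=w(g_{a|x})$.

\begin{lem}[cf.\ Ref.~\cite{Barizien2025}]\label{two}
A two-qubit strategy with entangled $\psi$ is rigid if $w_{\pm|0}\geq0\geq w_{\pm|1}$ and these four numbers are not all zero. The same holds with Alice's settings exchanged.
\end{lem}

\begin{proof}
In a realisation, let $B_0,B_1$ be Bob's observables, $K=\frac12\{B_0,B_1\}$, and $\Psi_{a|x}=\Pi_{a|x}\Psi$ Alice's branches. With the coefficients of $g_{a|x}$, put $O_{a|x}=\alpha B_0+\beta B_1$. Since $\alpha^2+\beta^2+2\alpha\beta\kappa=1$,
\begin{equation}\label{square}
O_{a|x}^2=1+2w_{a|x}(K-\kappa).
\end{equation}
The behaviour gives $\bra{\Psi_{a|x}}O_{a|x}\ket{\Psi_{a|x}}=\|\Psi_{a|x}\|^2$. Writing $d_{a|x}=\bra{\Psi_{a|x}}(K-\kappa)\ket{\Psi_{a|x}}$, we obtain
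\begin{equation}\label{sos}
\|(1-O_{a|x})\Psi_{a|x}\|^2=2w_{a|x}\,d_{a|x}.
\end{equation}

If $w_{a|x}=0$, then $O_{a|x}=\pm B_y$ for some $y$, and $\Psi_{a|x}$ is an eigenvector of $B_y$. The expectation of $K$ in this branch is then that of $\pm B_{1-y}$. It is fixed by the behaviour at its reference value, so $d_{a|x}=0$.

In all cases, therefore, $d_{\pm|0}\geq0\geq d_{\pm|1}$. But $d_{+|x}+d_{-|x}$ does not depend on $x$. Hence all $d_{a|x}$ vanish, and $O_{a|x}\Psi_{a|x}=\Psi_{a|x}$.

Let $\Psi'$ be the component of $\Psi$ in Bob's qubit sector. As $\psi$ is entangled, $\Psi'=L\psi$ for a unique linear map $L$ acting on Alice's reference qubit. The branch $\Pi_{a|x}\Psi'$ is fixed by $O_{a|x}$, so it equals $\eta_{a|x}\otimes g_{a|x}$ for some vector $\eta_{a|x}$. Equivalently, $\Pi_{a|x}L=\ket{\eta_{a|x}}\bra{e_{a|x}}$. Summing over $a$ gives $\eta_{a|x}=Le_{a|x}$. Thus Eq.~(\ref{schur}) applies, and $\Psi'=\psi\otimes\xi$.

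Finally, take a branch with $w_{a|x}\neq0$. By Eq.~(\ref{square}) it lies entirely in Bob's sector. Its norm is $\|g_{a|x}\|$, so $\|\xi\|=1$ and $\Psi'=\Psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prophardy}]
Let Bob be party $j$ and let Alice be all the other parties. For her setting $x$, they all use setting $x$ and record only whether every outcome is $-$. In the reference strategy these two projectors are onto $\bigotimes_{i\neq j}u_i$ and $\bigotimes_{i\neq j}v_i$. These vectors have overlap $C/c_j\in(0,1)$ and span Alice's support. So we obtain an entangled two-qubit strategy.

Up to nonzero factors, the outcome ``all $-$'' steers Bob to $u_j-\lambda_xv_j$, where
\begin{equation}
\lambda_0=\mu C^2/c_j,\qquad\lambda_1=\mu c_j .
\end{equation}
The other outcome steers him to $v_j$ for $x=0$ and to $u_j$ for $x=1$, and $w$ vanishes at both.

For $\lambda>0$, the function $w(u_j-\lambda v_j)$ vanishes and changes sign exactly at $\lambda=c_j$ and $\lambda=1/c_j$. Eq.~(\ref{range}) says that $0<\lambda_0<c_j\leq\lambda_1\leq1/c_j$. So $w$ is nonzero at $\lambda_0$, and is zero or of the opposite sign at $\lambda_1$. Lemma~\ref{two} applies and places $\Psi$ in the qubit sector of party $j$.

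This holds for every $j$. The argument of Sec.~\ref{states}, now with vector coefficients, gives $\Psi=u\otimes\xi+v\otimes\xi'$. In the branch ``all $-$'' with $x=0$, Bob's qubit and the auxiliary systems are left in $u_j\otimes\xi+(C/c_j)\,v_j\otimes\xi'$. By Lemma~\ref{two}, his qubit is in the state $u_j-\lambda_0v_j$. Hence $\xi'=-\mu C\xi$ and $\Psi=\psi_\mu\otimes\xi$.
\end{proof}

\section{Self-testing beyond the Hardy states}\label{general}

For a real $N$-qubit state $\psi$, define its overlap with real product states by
\begin{equation}
F(\boldsymbol\theta)=\ip{\theta_1,\dots,\theta_N}\psi .
\end{equation}
The global maxima of $F$ give the closest real product states. The next two propositions are our main results.

\begin{prop}\label{propN}
Let $\psi$ be a real, genuinely entangled $N$-qubit state. If $F$ has a strict local maximum at which $F>0$, then there are two measurements per party that make $\psi$ rigid.

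The hypothesis holds whenever $\psi$ has finitely many closest real product states. In particular, Lebesgue-almost every real $N$-qubit state can be self-tested in the $N$-2-2 scenario.
\end{prop}

\begin{prop}\label{prop3}
A genuinely entangled pure tripartite state of finite local dimensions can be self-tested in the 3-2-2 scenario if and only if it is equivalent under local isometries to a real three-qubit state.
\end{prop}

The proofs add one party at a time. For a general state, the two outcomes of a new party steer the earlier parties to unrelated states, and one pair of settings cannot be expected to certify both. We instead give the new party two nearby settings, so that its two $+$ outcomes steer to nearby states. The only part of $\Psi$ left untested is then one in which the party answers $-$ to both settings. Part (b) of the next lemma excludes it.

\begin{lem}\label{add}
Consider a $k$-qubit strategy in which $\psi$ has Schmidt rank two between party $k$ and the others. It is rigid under either of the following conditions.
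\begin{itemize}
\item[(a)] Both outcomes of setting $1$ of party $k$ steer the others to rigid strategies.
\item[(b)] The two $+$ outcomes, $e_0=\ket{\theta_k}$ and $e_1=\ket{\theta_k'}$, steer the others to rigid strategies. Moreover, there are events $f,f'$ on the first $k-1$ parties with
\begin{equation}\label{sep}
\begin{aligned}
\ip f\psi&=ae_0+be_1,& ab&>0,\\
\ip{f'}\psi&=a'e_0+b'e_1,& a'b'&<0.
\end{aligned}
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Fix a realisation and let $A_0,A_1$ be the observables of party $k$. Each branch of that party is a realisation of the corresponding steered strategy, with $\HH_k$ counted as part of $E$.

(a) Let $e_\pm$ be the eigenvectors of setting $1$. By rigidity, the two branches are $\ip{e_\pm}\psi\otimes\eta_\pm$, where the $\eta_\pm$ are unit vectors with $A_1\eta_\pm=\pm\eta_\pm$. So $\Psi=L\psi$, where $Le_\pm=\eta_\pm$ defines an isometry with $A_1L=L\sigma_1$.

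Consider the quadratic form $q(g)=\bra g(L^\dagger A_0L-\sigma_0)\ket g$ on $\mathbb R^2$. The behaviour gives $q(\ip f\psi)=0$ for every event $f$ on the first $k-1$ parties. This expression is linear in $\ket f\bra f$, and each party's projectors span the real symmetric $2\times2$ matrices. So it vanishes for every real product vector $f$.

If $q\neq0$, it is a product of two nonzero complex linear forms. One of them, evaluated at $\ip f\psi$, must then vanish identically as a polynomial in the factors of $f$. This contradicts Schmidt rank two, so $q=0$. For a real unit vector $g$ with $\sigma_0g=\pm g$ we get $\bra{Lg}A_0\ket{Lg}=\pm1$, and hence $A_0Lg=\pm Lg$. Eq.~(\ref{schur}) now gives $\Psi=\psi\otimes\xi$.

(b) Let $P_x=(1+A_x)/2$ and $\phi_x=\ip{e_x}\psi$. Rigidity gives
\begin{equation}\label{plus}
P_x\Psi=\phi_x\otimes\eta_x,\qquad\|\eta_x\|=1 .
\end{equation}
Let $Q$ project onto $\ker P_0\cap\ker P_1\subset\HH_k$. Let $T$ project the first $k-1$ parties onto $\mathrm{span}\{\phi_0,\phi_1\}\otimes\bigotimes_{j<k}\mathcal J_j$ inside their qubit sectors. By Eq.~(\ref{plus}), both $P_x$ annihilate $(1-T)\Psi$, so $(1-Q)(1-T)\Psi=0$.

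The vectors $\phi_0,\phi_1$ span the support of $\psi$ on the first $k-1$ qubits. Consequently, $(1-Q)\Psi=L\psi$ for a unique linear map $L$ acting on the last qubit. Since $P_xQ=0$, Eq.~(\ref{plus}) becomes
\begin{equation}\label{PL}
P_xL=\ket{\eta_x}\bra{e_x}.
\end{equation}

Now put $q(g)=\|Lg\|^2-\|g\|^2$ on $\mathbb R^2$. Eq.~(\ref{PL}) gives $q(e_0)\geq0$ and $q(e_1)\geq0$. On the other hand, for any event $f$ on the first $k-1$ parties and $g=\ip f\psi$,
\begin{equation}
\|g\|^2=\|\Pi_f\Psi\|^2=\|Lg\|^2+\|\Pi_fQ\Psi\|^2,
\end{equation}
so $q(g)\leq0$. Write
\begin{equation}
q(ae_0+be_1)=a^2q(e_0)+b^2q(e_1)+2ab\,m .
\end{equation}
The first line of Eq.~(\ref{sep}) forces $m\leq0$, and the second forces $m\geq0$. So $m=0$, and then $q(e_0)=q(e_1)=0$.

Thus $\|Le_x\|=1=\|P_xLe_x\|$, which gives $Le_x=\eta_x$. Eq.~(\ref{PL}) now reads $P_xL=L\ket{e_x}\bra{e_x}$. By Eq.~(\ref{schur}), $(1-Q)\Psi=\psi\otimes\xi$ with $\|\xi\|=1$. Comparing norms gives $Q\Psi=0$.
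\end{proof}

Condition (\ref{sep}) is a relaxed Hardy constraint. At $b=0$, the event $f$ would never occur together with the outcome $-$ of setting $0$. Unlike an exact zero, Eq.~(\ref{sep}) survives small perturbations, and this is what permits iteration.

To record the iteration, define sets $\CC_k$ of $k$-qubit strategies. The set $\CC_2$ consists of those with all $g_{a|x}\neq0$ and $w_{\pm|0}>0>w_{\pm|1}$, where party $1$ is Alice. For $k\geq3$, a strategy is in $\CC_k$ if either
\begin{itemize}
\item[(a)] both outcomes of setting $1$ of party $k$ steer to $\CC_{k-1}$, or
\item[(b)] both $+$ outcomes of party $k$ steer to $\CC_{k-1}$, and Eq.~(\ref{sep}) holds for some $f,f'$.
\end{itemize}
Each $\CC_k$ is open, jointly in the vector and the angles. It is also invariant under multiplying the vector by a nonzero real number. The following lemma is proved in Appx.~\ref{apnA}.

\begin{lem}\label{angles}
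Under the hypothesis of Proposition~\ref{propN}, there are angles for which $\psi$ lies in $\CC_N$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{propN}]
Lemma~\ref{add} also needs Schmidt rank two at each step. We claim that, for almost all angles and every $k\geq3$, each event on the parties after $k$ steers to a vector in which party $k$ is entangled with its predecessors. This is a form of the Popescu--Rohrlich lemma \cite{PR1992,GG2017}. We derive it from a known factorisation test for multilinear polynomials \cite{SV2010}.

Let $Z(t)=\big[\bigotimes_j(\bra0+t_j\bra1)\big]\ket\psi$. Factors of $Z$ must involve disjoint variables. Genuine entanglement therefore makes $Z$ irreducible, with every $\partial_jZ\neq0$. Projecting all parties except $1$ and $k$ leaves a two-qubit vector whose coefficient matrix has determinant
\begin{equation}
D_k=Z\,\partial_1\partial_kZ-\partial_1Z\,\partial_kZ .
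\end{equation}
If $D_k\equiv0$, then $Z$ divides $\partial_1Z$ or $\partial_kZ$, which is impossible by degree. So for almost all $t_{k+1},\dots,t_N$, a further projection leaves parties $1$ and $k$ entangled. This proves the claim.

As $\CC_N$ is open, we can perturb the angles of Lemma~\ref{angles} so that the claim holds for them. A vector in $\CC_2$ is entangled, since its steered vectors are not all parallel. Lemma~\ref{two}, followed by induction with Lemma~\ref{add}, shows that the strategy is rigid.

If there are finitely many closest real product states, each gives a strict local maximum with $F>0$. Finally, $\max F$ is a convex function of $\psi$, so it is differentiable almost everywhere. Every maximising product vector is a subgradient, so the maximiser is unique almost everywhere. Almost every state is also genuinely entangled.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
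Necessity is Proposition~\ref{necessary}. For sufficiency, Proposition~\ref{propN} leaves only real states with infinitely many closest real product states. We show in Appx.~\ref{apnB} that, up to local unitaries and a permutation, such a state has the form $\ket{00}\ket{\zeta_0}+\ket{11}\ket{\zeta_1}$.

We may assume $\|\zeta_0\|\geq\|\zeta_1\|$. A unitary on the third qubit and a phase on the first bring the state to
\begin{equation}
a\ket{000}+b_0\ket{110}+b_1\ket{111},
\end{equation}
with real coefficients and $a\geq(b_0^2+b_1^2)^{1/2}$. Genuine entanglement gives $b_1\neq0$, so $|b_0|<a$. For this representative, $\boldsymbol\theta=0$ is a critical point of $F$ with $F=a$. The Hessian there has the negative eigenvalues $-a$ and $-a\pm b_0$. So Proposition~\ref{propN} applies to it, and self-testability is invariant under local unitaries.
\end{proof}

\section{Certification of Randomness}\label{random}

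In a realisation of a rigid strategy, an adversary's system $E$ is part of $\xi$. It is therefore uncorrelated with the outcomes. The certified global randomness, measured by the conditional min-entropy, is simply $-\log_2$ of the largest outcome probability.

Take $N\geq3$, $c_j^2=\frac12$ and $1\leq\mu\leq2$, so that Eq.~(\ref{range}) holds. Let every party use setting $1$. In the unnormalised state (\ref{family}), the outcome $(-,\dots,-)$ has squared amplitude $2^{-N}(\mu-1)^2$. Every other outcome has squared amplitude $2^{-N}$. Proposition~\ref{prophardy} thus certifies
\begin{equation}
R(\mu)=\log_2\big[2^N-1+(\mu-1)^2\big]\ \text{bits}.
\end{equation}

The Hardy point $\mu=1$ gives $\log_2(2^N-1)$ bits. For $N=3$, this proves analytically the value $\log_27$ of Ref.~\cite{ASR2025}. That work also suggested that dropping a zero constraint might bring the randomness closer to three bits. Taking $\mu>1$ drops Eq.~(\ref{last}), and $\mu=2$ gives exactly $N$ bits. We show in Appx.~\ref{apnC} that this behaviour is still genuinely nonlocal, in the nosignalling sense of Ref.~\cite{Bancal2013}.

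The value $N$ itself has been reached before, with GHZ states and two settings \cite{Dhara2013,Wooltorton2025} and with a multi-setting inequality for genuine nonlocality \cite{Paul2026}. Here it is reached by nonmaximally entangled states that obey the Hardy constraints (\ref{pair}).

\section{Summary and Outlook}\label{outlook}

We have shown that Hardy correlations self-test their states throughout the parameter range, for any number of parties. We have also shown that the same number of settings certifies far more states. For three parties, the self-testable genuinely entangled states are exactly the real three-qubit states. For more parties, they form a subset of full measure of the real $N$-qubit states, and no state outside the real class qualifies.

Two questions remain. First, for $N\geq4$ we have not decided the real states that fail the hypothesis of Proposition~\ref{propN}. They all have infinitely many closest real product states, and we know of none that cannot be self-tested.

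Second, our statements assume that the full behaviour is reproduced exactly, and we give no bounds on noise tolerance. The two settings of a party in Appx.~\ref{apnA} can be very close to each other. Proposition~\ref{propN} is therefore an existence result, and finding measurements suited to experiments is a separate problem.

\appendix

\section{Construction of the measurements}\label{apnA}

We prove Lemma~\ref{angles}. Let $\boldsymbol\theta^*$ be the strict local maximum. Let $U$ be a closed ball around it on which $F>0$ and $\boldsymbol\theta^*$ is the only maximiser. The ball may be taken as small as we wish. On $U$ define
\begin{equation}
\tau_k=\frac{\partial_kF}F,\qquad h_{jk}=\frac{\partial_j\partial_kF}F\quad(j\neq k).
\end{equation}
Differentiation turns $\ket\theta$ into $\ket{\theta+\frac\pi2}$. So $\tau_k$ and $h_{jk}$ are the relative amplitudes, in the setting-$0$ bases, for one and for two outcomes $-$.

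For every small vector $\boldsymbol\epsilon$, the function $\ln F-\boldsymbol\epsilon\cdot(\boldsymbol\theta-\boldsymbol\theta^*)$ attains its maximum over $U$ at an interior point, where $\boldsymbol\tau=\boldsymbol\epsilon$. Hence $\boldsymbol\tau(U)$ contains an open ball $V$ around $0$.

Put $\psi_k(\boldsymbol\theta)=\ip{\theta_{k+1},\dots,\theta_N}\psi$. Let $W_k$ be the set of $\boldsymbol\theta\in U$ for which $\psi_k(\boldsymbol\theta)$ lies in $\CC_k$, with first angles $\theta_1,\dots,\theta_k$ and some choice of second angles. We shall find numbers $\epsilon_1,\epsilon_2,\dots$ with $(\epsilon_1,\dots,\epsilon_k,0,\dots,0)\in V$ such that
\begin{equation}\label{Sk}
S_k:=\{\boldsymbol\theta\in U:\boldsymbol\tau=(\epsilon_1,\dots,\epsilon_k,0,\dots,0)\}\subset W_k .
\end{equation}
Each $S_k$ is compact and nonempty, so the case $k=N$ proves the lemma. The induction starts in one of two ways.

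\textit{Start when some $h_{jk}(\boldsymbol\theta^*)\neq0$.} Relabel the parties so that $h=h_{12}(\boldsymbol\theta^*)\neq0$. Take $U$ so small that $h_{12}/h\in[\frac34,\frac32]$ on it. Let $(\epsilon_1,\epsilon_2)=(-h\epsilon,\epsilon)$ with $\epsilon>0$ small. For $\boldsymbol\theta\in S_2$, in the setting-$0$ bases,
\begin{equation}
\psi_2/F=\ket{00}+\epsilon\ket{01}-h\epsilon\ket{10}+h_{12}\ket{11}.
\end{equation}
Choose $\theta_1'=\theta_1+\frac\pi4$ and $\theta'_2=\theta_2+2\epsilon$.

Setting $0$ of party $1$ steers party $2$ to $(1,\epsilon)$ and to a vector orthogonal to $(1,\epsilon h/h_{12})$. Both $(1,\epsilon)$ and $(1,\epsilon h/h_{12})$ have angles in $(0,2\epsilon)$, so $w_{\pm|0}>0$ by Eq.~(\ref{w}). Setting $1$ steers party $2$ to vectors of slope $\pm h_{12}+O(\epsilon)$. Their angles stay away from $\frac\pi2\mathbb Z$, uniformly on $S_2$. So $w_{\pm|1}<0$ for small $\epsilon$, and $S_2\subset W_2$.

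\textit{Start when all $h_{jk}(\boldsymbol\theta^*)=0$.} Rotate the local bases so that $\boldsymbol\theta^*=0$. Then $\psi$ has no amplitude on strings of weight one or two. As $\psi$ is entangled, there is a least positive weight $\ell\geq3$ that carries a nonzero amplitude. After relabelling the parties,
\begin{equation}
\psi_\ell(0)=a\ket0^{\otimes\ell}+b\ket1^{\otimes\ell},\qquad ab\neq0 .
\end{equation}
Since $\partial_k^2F=-F$, the Jacobian of $\boldsymbol\tau$ at $0$ is minus the identity. Take $U$ so small that $\boldsymbol\tau$ is injective on it.

Let $\boldsymbol\theta=(0,-\epsilon,0,\dots,0)$ with $\epsilon>0$ small. Choose $\theta_2'=\epsilon$, and $\theta'_j=\frac\pi4$ for the other $j\leq\ell$. All setting-$1$ events of parties $3,\dots,\ell$ steer the first two parties to nonzero multiples of $a\ket{00}\pm b\ket{11}$. From there, party $1$ steers party $2$ to $\ket0$ or $\ket1$ in setting $0$, and to $a\ket0\pm b\ket1$ in setting $1$. For small $\epsilon$ these strategies lie in $\CC_2$. Repeated use of (a) gives $\boldsymbol\theta\in W_\ell$.

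The absence of weights one and two gives $\tau_k(\boldsymbol\theta)=0$ for $k>\ell$. Set $\epsilon_j=\tau_j(\boldsymbol\theta)$ for $j\leq\ell$; the resulting vector lies in $V$ for small $\epsilon$. By injectivity, $S_\ell=\{\boldsymbol\theta\}\subset W_\ell$.

\textit{Inductive step.} Suppose $S_{k-1}\subset W_{k-1}$, and fix $\boldsymbol\theta\in S_{k-1}$. We claim that every $\tilde{\boldsymbol\theta}\in U$ close enough to $\boldsymbol\theta$, with $\tau_k(\tilde{\boldsymbol\theta})\neq0$, lies in $W_k$.

Keep the second angles of the first $k-1$ parties that work at $\boldsymbol\theta$, and write
\begin{equation}
\psi_k(\boldsymbol\theta)=\psi_{k-1}(\boldsymbol\theta)\otimes\ket{\theta_k}+\chi\otimes\ket{\theta_k+\tfrac\pi2}.
\end{equation}

If $\chi=0$, choose $\theta_k'=\tilde\theta_k+\frac\pi4$. As $\tilde{\boldsymbol\theta}\to\boldsymbol\theta$, the two outcomes of this setting steer to vectors tending to $\pm\psi_{k-1}(\boldsymbol\theta)/\sqrt2$. Since $\CC_{k-1}$ is open, condition (a) holds near $\boldsymbol\theta$.

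If $\chi\neq0$, choose $\theta_k'=\tilde\theta_k+2\arctan\tau_k(\tilde{\boldsymbol\theta})$. Because $\tau_k(\boldsymbol\theta)=0$, both $e_0$ and $e_1$ tend to $\ket{\theta_k}$. So both steer to $\CC_{k-1}$ near $\boldsymbol\theta$. It remains to check Eq.~(\ref{sep}).

Let $f$ be the event in which all earlier parties obtain $+$ in setting $0$. It steers party $k$ to a nonzero multiple of
\begin{equation}
\ket{\tilde\theta_k}+\tau_k(\tilde{\boldsymbol\theta})\ket{\tilde\theta_k+\tfrac\pi2}\ \propto\ e_0+e_1 ,
\end{equation}
which gives the first line of Eq.~(\ref{sep}). Next, some setting-$0$ event $f'$ has $\ip{f'}\chi\neq0$ at $\boldsymbol\theta$. As $\tilde{\boldsymbol\theta}\to\boldsymbol\theta$, its steered vector tends to one that is not parallel to $\ket{\theta_k}$, while the arc between $e_0$ and $e_1$ shrinks to $\ket{\theta_k}$. So its direction eventually lies outside that arc, which gives the second line. Condition (b) holds, and the claim is proved.

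Finally, suppose that $S_k\not\subset W_k$ along a sequence of nonzero values $\epsilon_k\to0$. By compactness of $U$, points of $S_k\setminus W_k$ would accumulate at a point of $S_{k-1}$. This contradicts the claim. Hence Eq.~(\ref{Sk}) holds for all sufficiently small $\epsilon_k\neq0$, and the induction is complete.

\section{Three-qubit states with infinitely many closest product states}\label{apnB}

Let $\psi$ be a real three-qubit state with infinitely many closest real product states, and let $a=\max F>0$. After permuting the parties, $\theta_3$ takes infinitely many values modulo $2\pi$ on the set of maximisers.

Let $M(\theta)$ be the $2\times2$ coefficient matrix left by projecting party $3$ on $\ket\theta$. For infinitely many $\theta$, its largest singular value is $a$. At these values,
\begin{equation}
a^4-a^2\,\mathrm{Tr}\,M^TM+(\det M)^2=0 .
\end{equation}
The left side is a trigonometric polynomial, so it vanishes identically. Both $\mathrm{Tr}\,M^TM$ and $\det M$ contain only the frequencies $0$ and $2$. The term of frequency $4$ then shows that $\det M$ is constant. It follows that $\mathrm{Tr}\,M^TM$ is constant too.

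Rotate the local bases so that $\boldsymbol\theta=0$ is a maximiser. The amplitudes of weight one vanish, so
\begin{equation}
\psi=a\ket{000}+b\ket{110}+c\ket{011}+d\ket{101}+e\ket{111},
\end{equation}
and
\begin{equation}
M(\theta)=\begin{pmatrix}a\cos\theta&c\sin\theta\\ d\sin\theta&\ b\cos\theta+e\sin\theta\end{pmatrix}.
\end{equation}
Constancy of the determinant gives $e=0$ and $cd=-ab$. Constancy of $\mathrm{Tr}\,M^TM$ gives $c^2+d^2=a^2+b^2$. Therefore $(c,d)=\pm(b,-a)$ or $(c,d)=\pm(a,-b)$.

In the first case $\psi$ is an eigenvector of $Y\otimes1\otimes Y$, where $Y$ is the second Pauli matrix. In the second it is an eigenvector of $1\otimes Y\otimes Y$. In suitably labelled eigenbases of $Y$ for the two parties involved, it takes the form $\ket{00}\ket{\zeta_0}+\ket{11}\ket{\zeta_1}$.

\section{Genuine nonlocality of the maximally random behaviour}\label{apnC}

Let $N\geq3$, $c_j^2=\frac12$ and $\mu=2$. Then $\psi_\mu$ is normalised, and its behaviour has two kinds of zeros.
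\begin{itemize}
\item[(i)] $p_{ij}(+,+|1,0)=0$ for all $i\neq j$.
\item[(ii)] The outcome $(-,\dots,-)$ never occurs when exactly one party $j$ uses setting $0$. Its amplitude is $(C/c_j)(1-\mu c_j^2)=0$.
\end{itemize}

A nosignalling bilocal model \cite{Bancal2013} is a mixture of components, each a product of two nosignalling behaviours across some bipartition. The components inherit (i) and (ii). Consider one with $p(-,\dots,-|1,\dots,1)>0$.

By nosignalling and (ii), every party $j$ has $p_j(+|0)>0$ in this component. Applying (i) across the bipartition, every party obtains $-$ with certainty in setting $1$. By (ii) again, every party obtains $+$ with certainty in setting $0$. Hence every such model satisfies
\begin{equation}
p(-,\dots,-|1,\dots,1)\leq p(+,\dots,+|0,\dots,0).
\end{equation}
The quantum values of the two sides are $2^{-N}$ and $4^{1-N}$. They violate this inequality for every $N\geq3$.

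\end{document}
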